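# Uniform asymptotics of plethysm with an optimal error exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge5$ and $\mu\vdash d$, and let $\nu$ have at most $\ell$ rows. Let $c$ be the multiplicity of $S^\lambda V$ in $(S^\nu V)^{\otimes d}$. We prove that the multiplicity of $S^\lambda V$ in $S^\mu(S^\nu V)$ is
$$\frac{\dim\mu}{d!}\,c+O_{d,\ell}\big(c^{\,1-1/\kappa}\big),\qquad \kappa=d-1-\frac{2}{\ell+1},$$
uniformly in $\nu$ and $\lambda$. The exponent is optimal for every $d\ge5$ and $\ell\ge1$, and the hypothesis $d\ge5$ cannot be removed.

## 1. Introduction

We work over $\mathbb C$. Fix $d\ge2$. For partitions $\mu\vdash d$, $\nu$ and $\lambda\vdash d|\nu|$, and a vector space $V$ of sufficiently large dimension, put
$$H^\lambda_\nu=\operatorname{Hom}_{GL(V)}\big(S^\lambda V,(S^\nu V)^{\otimes d}\big),\qquad c^\lambda_\nu=\dim H^\lambda_\nu .$$
The number $c^\lambda_\nu$ is given by the Littlewood–Richardson rule.

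Let $a^\lambda_{\mu,\nu}$ be the multiplicity of $S^\lambda V$ in $S^\mu(S^\nu V)$. By Schur–Weyl duality, it is the multiplicity of the irreducible character $\chi^\mu$ in the $S_d$-module $H^\lambda_\nu$. Writing $\dim\mu=\chi^\mu(1)$, we have
$$E^\lambda_{\mu,\nu}:=a^\lambda_{\mu,\nu}-\frac{\dim\mu}{d!}\,c^\lambda_\nu=\frac1{d!}\sum_{\sigma\ne1}\chi^\mu(\sigma)\operatorname{tr}(\sigma\mid H^\lambda_\nu).\tag{1}$$

### Previous results

Howe [H1] conjectured that $\frac{\dim\mu}{d!}c^\lambda_\nu$ gives the leading term of the plethysm when $\nu=(k)$ has one row.

Kahle and Michałek [KM] gave a piecewise quasi-polynomial formula for $a^\lambda_{\mu,(k)}$ and proved Howe's conjecture in full-dimensional chambers. They conjectured an extension to rays $(s\lambda,sk)$, $s\to\infty$, where $\lambda$ has repeated parts.

Kuppel [Ku], building on [H2], settled that conjecture. He proved that
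$$a^{s\lambda}_{\mu,(sk)}\sim\frac{\dim\mu}{d!}\,c^{s\lambda}_{(sk)}\qquad(s\to\infty)$$
for every fixed $(\lambda,k)$ outside an explicit list. For $d\ge5$, his exceptions are the rays on which $c^{s\lambda}_{(sk)}=1$ for all $s$. This is the strongest earlier result that I know of. It concerns one-row $\nu$ and one ray at a time.

### New results

**Theorem 1.** Let $d\ge5$, $\ell\ge1$ and $\kappa=d-1-\frac2{\ell+1}$.

**(a)** There is a constant $C=C(d,\ell)$ such that, for all $\mu\vdash d$, all $\nu$ with at most $\ell$ rows, and all $\lambda\vdash d|\nu|$,
$$\Big|a^\lambda_{\mu,\nu}-\frac{\dim\mu}{d!}\,c^\lambda_\nu\Big|\le C\,(c^\lambda_\nu)^{1-1/\kappa}.$$

**(b)** The exponent is optimal. Suppose that $\chi^\mu$ is nonzero on transpositions, for example $\mu=(d)$. Then there are $C'>0$ and a sequence of pairs $(\nu,\lambda)$ as in (a) along which $c^\lambda_\nu\to\infty$ and $|E^\lambda_{\mu,\nu}|\ge C'(c^\lambda_\nu)^{1-1/\kappa}$.

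This goes beyond [KM] and [Ku] in three ways.

1. The inner partition $\nu$ is arbitrary.
2. The estimate is uniform. It gives $a^\lambda_{\mu,\nu}\sim\frac{\dim\mu}{d!}c^\lambda_\nu$ along every sequence in which $c^\lambda_\nu\to\infty$ and $\nu$ has boundedly many rows.
3. The error exponent is sharp. For $S^\mu(S^kV)$ it is $(d-3)/(d-2)$.

Part (a) also restricts the vanishing of plethysm coefficients. If $c^\lambda_\nu>(d!\,C)^\kappa$, then $S^\lambda V$ occurs in $S^\mu(S^\nu V)$ for every $\mu\vdash d$. We do not compute $C$.

The following proposition treats the remaining values of $d$.

**Proposition 2.** Let $d\in\{2,3,4\}$.

**(a)** There are $\mu,\nu,\lambda$ such that $c^{s\lambda}_{s\nu}\to\infty$ but $E^{s\lambda}_{\mu,s\nu}$ is not $o(c^{s\lambda}_{s\nu})$.

**(b)** Suppose that $c^\lambda_\nu>0$, and that the variety $X=\operatorname{Proj}\bigoplus_{s\ge0}H^{s\lambda}_{s\nu}$ of Section 3 is neither a point nor a product of projective spaces. Then, for all $\mu\vdash d$,
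$$E^{s\lambda}_{\mu,s\nu}=O\big((c^{s\lambda}_{s\nu})^{1-1/\dim X}\big)\qquad(s\to\infty).$$

The proof of Theorem 1(a) has two parts. Section 2 shows that bounds on the dimensions of fixed loci give uniform bounds on traces in a multigraded ring. Sections 3 and 4 bound the relevant fixed loci using a star-shaped quiver.

## 2. Traces on multigraded domains

In this section, a *graded domain* is a finitely generated $\mathbb C$-domain $R=\bigoplus_{w\in\Lambda}R_w$ graded by a lattice $\Lambda$. We require that $R_0=\mathbb C$ and that some linear form is positive on every $w\neq0$ with $R_w\ne0$. When $R_u\ne0$, define the projective variety
$$X_u(R)=\operatorname{Proj}\bigoplus_{s\ge0}R_{su}.$$

**Theorem 3.** Let $\sigma$ be a degree-preserving automorphism of finite order of a graded domain $R$, and let $\eta>0$. Suppose that $\dim X_u(R)^\sigma\le\eta\dim X_u(R)$ whenever $R_u\neq0$. Then there is $C$ such that
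$$|\operatorname{tr}(\sigma\mid R_w)|\le C(\dim R_w)^\eta\qquad\text{for all }w\in\Lambda.$$

We first determine Hilbert functions up to constant factors.

**Lemma 4.** Let $y_1,\dots,y_M$ lie in a field containing $\mathbb C$. Let $T$ be the set of $i$ such that $y_i$ is transcendental over $\mathbb C(y_1,\dots,y_{i-1})$. There is $C$ such that, for all integers $n_1\ge\dots\ge n_M\ge0$,
$$\dim\operatorname{span}\{y_1^{m_1}\cdots y_M^{m_M}:0\le m_i\le n_i\}\le C\prod_{i\in T}(1+n_i).$$

*Proof.* Call the span $W(n_1,\dots,n_M)$ and induct on $M$. The step is immediate if $M\in T$.

Otherwise there is a relation $p\,y_M^k=\sum_{i<k}p_iy_M^i$ with $p\ne0$. Here $p$ and the $p_i$ are polynomials in $y_1,\dots,y_{M-1}$, of degree at most $b$, say. Repeated use of this relation, together with $n_M\le n_i$, gives
$$p^{n_M}\,W(n_1,\dots,n_M)\subseteq\sum_{i<k}y_M^i\,W\big((b+1)n_1,\dots,(b+1)n_{M-1}\big).$$
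Now apply the induction hypothesis. ∎

**Lemma 5.** Let $x_1,\dots,x_k$ be nonzero homogeneous elements of a graded domain $S$, of nonzero degrees $u_1,\dots,u_k$. Put $\delta_j=\dim X_{u_1+\dots+u_j}(S)$. For integers $e_1\ge\dots\ge e_k\ge e_{k+1}=0$, put
$$w=\sum_je_ju_j,\qquad P(e)=\prod_{j=1}^k\Big(\frac{1+e_j}{1+e_{j+1}}\Big)^{\delta_j}.$$
There is $C>0$, independent of $e$, such that $\dim S_w\ge P(e)/C$. If the $x_j$ generate $S$, we can also arrange that $\dim S_w\le C\,P(e)$.

*Proof.* Let $B_j$ be the degree-zero part of $S[(x_1\cdots x_j)^{-1}]$. It is the coordinate ring of a nonempty affine open subset of $X_{u_1+\dots+u_j}(S)$, so it has transcendence degree $\delta_j$. Also $B_j\subseteq B_{j+1}$. With $\delta_0=0$, we have $P(e)=\prod_j(1+e_j)^{\delta_j-\delta_{j-1}}$.

*Lower bound.* We may assume $\delta_k>0$. For $\delta_{j-1}<i\le\delta_j$ put $j(i)=j$. Choose algebraically independent elements $y_i\in B_{j(i)}$, $1\le i\le\delta_k$. Choose $b\ge1$ such that $(x_1\cdots x_{j(i)})^by_i\in S$ for all $i$. The elements
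$$x^e\prod_iy_i^{m_i},\qquad 0\le m_i\le \frac{e_{j(i)}}{b\delta_k},$$
lie in $S_w$, because $b\sum_{j(i)\ge l}m_i\le e_l$ for every $l$. They are linearly independent, and there are at least $(b\delta_k)^{-\delta_k}P(e)$ of them.

*Upper bound.* By Gordan's lemma, the monoid
$$\Big\{(p,q)\in\mathbb N^k\times\mathbb N^k:\ \sum p_ju_j=\sum q_ju_j\Big\}$$
is generated by finitely many nonzero pairs $(p^i,q^i)$. Positivity of the grading gives $q^i\ne0$. Now let $j(i)$ be the largest index in the support of $q^i$, and order the generators so that $j(i)$ is nondecreasing. Put $y_i=x^{p^i}/x^{q^i}\in B_{j(i)}$.

If a monomial $x^{e'}$ has degree $w$, write $(e',e)=\sum m_i(p^i,q^i)$. Then $x^{e'}=x^e\prod y_i^{m_i}$ and $0\le m_i\le e_{j(i)}$. Lemma 4 gives
$$\dim S_w\le C\prod_{i\in T}(1+e_{j(i)})=C\prod_j\Big(\frac{1+e_j}{1+e_{j+1}}\Big)^{\#\{i\in T:\ j(i)\le j\}}.$$
The $y_i$ with $i\in T$ and $j(i)\le j$ are algebraically independent elements of $B_j$. Hence there are at most $\delta_j$ of them. ∎

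*Proof of Theorem 3.* We use the Noetherian induction familiar from the localization theorem in equivariant K-theory.

For a graded $\sigma$-stable ideal $J$, put $t_J(w)=\operatorname{tr}(\sigma\mid(R/J)_w)$. Call $J$ *good* if $|t_J(w)|\le C_J(\dim R_w)^\eta$ for some $C_J$ and all $w$. We show that every such $J$, including $J=0$, is good. If not, choose $J$ maximal among those that are not good. Clearly $J\ne R$.

Let $f\in R_u\setminus J$ satisfy $\sigma f=\zeta f$. Multiplication by $f$ gives an exact sequence
$$0\to R/(J:f)\to R/J\to R/(J+(f))\to0,$$
and therefore
$$t_J(w)=\zeta\,t_{(J:f)}(w-u)+t_{J+(f)}(w).\tag{2}$$
The ideal $J+(f)$ is good. Since $R$ is a domain, $\dim R_{w-u}\le\dim R_w$. So if $(J:f)$ were good, $J$ would be good too. By maximality, $(J:f)=J$.

Suppose that $f'\in R_u\setminus J$ has an eigenvalue $\zeta'\ne\zeta$. Combining the two instances of (2) gives
$$(\zeta'-\zeta)\,t_J=\zeta'\,t_{J+(f)}-\zeta\,t_{J+(f')}.$$
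This would again make $J$ good.

Thus $\sigma$ acts by a scalar on each graded piece of $S=R/J$, and nonzero homogeneous elements of $S$ are not zero divisors. So $S$ is a graded domain and $|t_J(w)|=\dim S_w$. Moreover $X_u(S)\subseteq X_u(R)^\sigma$, so
$$\dim X_u(S)\le\eta\dim X_u(R)\qquad\text{whenever }S_u\ne0.\tag{3}$$

Choose homogeneous elements $x_1,\dots,x_k\in R\setminus J$, of nonzero degrees, whose images generate $S$. If $S_w\ne0$, then $w$ is the degree of a monomial $x^e$. After one of finitely many reorderings of the $x_j$, we have $e_1\ge\dots\ge e_k$. Apply the upper bound of Lemma 5 to $S$ and the lower bound to $R$. Each ratio $(1+e_j)/(1+e_{j+1})$ is at least $1$, so (3) gives $\dim S_w\le C(\dim R_w)^\eta$. Hence $J$ is good, a contradiction. ∎

## 3. Plethysm and a star-shaped quiver

Fix $d\ge2$ and $\ell\ge1$, and put $n=d\ell$. If $\nu$ has at most $\ell$ rows and $c^\lambda_\nu\neq0$, then $\lambda$ has at most $n$ rows.

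Let $Q$ be the quiver with a central vertex $o$ and legs numbered $0,1,\dots,d$, with all arrows pointing towards $o$. Leg $0$ has $n-1$ vertices, and each other leg has $\ell$ vertices. The vertex of leg $j$ at distance $k$ from $o$ is called $(j,k)$.

The group $S_d$ permutes the legs $1,\dots,d$. We call an $S_d$-invariant vector *symmetric*. Define the symmetric dimension vector $\omega$ by
$$\omega_o=n,\qquad\omega_{0,k}=n-k,\qquad\omega_{j,k}=\ell+1-k\quad(j\ge1).$$

### The ring

Let $R=\bigoplus_\theta R_\theta$, where $\theta$ runs over the symmetric vectors in $\mathbb Z^{Q_0}$ and $R_\theta$ is the space of semi-invariants of weight $\theta$ on $\operatorname{Rep}(Q,\omega)$. This ring is finitely generated, being the invariant ring of a reductive group. Since $Q$ is a tree, the polynomial degree of a semi-invariant is a linear function of its weight. Thus $R$ is a graded domain in the sense of Section 2, and $S_d$ acts on it preserving degrees.

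We recall the standard computation of $R_\theta$, as in [DW1]. Let $V=\mathbb C^n$. Consider the polynomial functions on a leg $\mathbb C\to\mathbb C^2\to\dots\to\mathbb C^r\to V$ that are invariant under $SL_1\times\dots\times SL_r$. By the Cauchy formula, they form $\bigoplus_\nu S^\nu V^*$, summed over all $\nu$ with at most $r$ rows. The weight of $S^\nu V^*$ at the vertex $\mathbb C^k$ is $\nu_k-\nu_{k+1}$, up to a common sign.

Choose $\nu$ on legs $1,\dots,d$ and $\lambda^*=(\lambda_1-\lambda_n,\dots,\lambda_1-\lambda_2)$ on leg $0$. This gives a symmetric weight $\theta$, depending linearly on $(\nu,\lambda)$, with
$$R_\theta=\big((S^\nu V^*)^{\otimes d}\otimes S^{\lambda^*}V^*\big)^{SL(V)}\cong H^\lambda_\nu.\tag{4}$$
Permuting the legs permutes the tensor factors, so (4) is an isomorphism of $S_d$-modules.

### The quadratic form

The Euler form is $\langle x,y\rangle=\sum_vx_vy_v-\sum_{u\to v}x_uy_v$. For $x\in\mathbb C^{Q_0}$ put $q(x)=\operatorname{Re}\langle x,\bar x\rangle$. This Hermitian form is preserved by the reflection $s_v$, which replaces $x_v$ by $\sum_{u\sim v}x_u-x_v$. Here $u\sim v$ means that $u$ and $v$ are adjacent.

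Set $x_{j,0}=x_o$, and set $x_{j,k}=0$ beyond the end of a leg. Then
$$q(x)=|x_o|^2-\sum_{j=0}^dp_j(x),\qquad p_j(x)=\frac12\Big(|x_o|^2-\sum_{k\ge0}|x_{j,k}-x_{j,k+1}|^2\Big).\tag{5}$$
Clearly $p_j(x)\le|x_o|^2/2$. If $x$ is integral and $x_o\ge0$, then $p_j(x)\le\binom{x_o}2$, because the differences in (5) are integers with sum $x_o$.

The form $q$ is positive definite on every disjoint union of Dynkin subquivers. In particular, it is positive definite on the hyperplane $x_o=0$.

### Results that we quote

Fix a symmetric weight $\theta$. Write $\mathcal M(\beta)$ for the moduli space of $\theta$-semistable representations of dimension $\beta$, and $\mathcal M^s(\beta)$ for its stable locus. Call $\beta$ *stable* if $\mathcal M^s(\beta)\neq\emptyset$.

**(F1)** (See [Ki].) When nonempty, $\mathcal M(\beta)$ is a normal projective variety whose points are the isomorphism classes of direct sums of stable representations. If $R_\theta\neq0$, then $X_\theta(R)=\mathcal M(\omega)$. The stable locus is smooth of dimension $1-q(\beta)$. Its tangent space at $M$ fits into the natural exact sequence
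$$0\to\mathbb C\to\bigoplus_v\operatorname{End}(M_v)\to\bigoplus_{u\to v}\operatorname{Hom}(M_u,M_v)\to T_M\to0.$$

**(F2)** ([DW2, §3].) Suppose that $\mathcal M(\omega)\ne\emptyset$. Let $\alpha_1,\dots,\alpha_r$ be the distinct dimension vectors of the stable summands of a general point, and let $m_i$ be their multiplicities. Then $m_i=1$ whenever $q(\alpha_i)<0$. The vectors can be ordered so that $\langle\alpha_i,\alpha_j\rangle=0$ for $i<j$. Direct sum induces an isomorphism
$$\prod_i\operatorname{Sym}^{m_i}\mathcal M(\alpha_i)\cong\mathcal M(\omega).$$

A *$\Pi^\theta$-module* is a representation of $Q$ together with a reverse map $M_{a^*}$ for each arrow $a$, such that at each vertex $v$
$$\sum_{a\text{ into }v}M_aM_{a^*}-\sum_{a\text{ out of }v}M_{a^*}M_a=\theta_v\cdot\mathrm{id}.$$

**(F3)** ([Ki, §6], with the appropriate sign convention for weights.) A stable representation has Hermitian inner products for which the adjoint maps make it a $\Pi^\theta$-module. Two isomorphic stable representations with such inner products are unitarily isomorphic.

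**(F4)** ([CBH, Theorem 5.1 and its proof].) If $\theta_v\ne0$, there is an equivalence from $\Pi^\theta$-modules to $\Pi^{\theta'}$-modules that acts on dimension vectors by $s_v$. Here $\theta'_v=-\theta_v$, $\theta'_u=\theta_u+\theta_v$ for $u\sim v$, and the other entries are unchanged. The functor replaces $M_v$ by the kernel of the natural surjection $\bigoplus_{u\sim v}M_u\to M_v$. The new maps at $v$ are constructed canonically from the old maps at $v$. All other spaces and maps are unchanged.

**Lemma 6.** In (F2), every $\alpha_i$ with $q(\alpha_i)\le0$ is symmetric. There is an $S_d$-equivariant isomorphism
$$\mathcal M(\omega)\cong\prod_{q(\alpha_i)\le0}\operatorname{Sym}^{m_i}\mathcal M(\alpha_i).$$

*Proof.* Since $\omega$ and $\theta$ are symmetric, $S_d$ permutes the $\alpha_i$, preserving multiplicities. Suppose that a transposition $\rho$ moves $\alpha_i$. Since $\rho^2=1$, we have $\langle\alpha_i,\rho\alpha_i\rangle=\langle\rho\alpha_i,\alpha_i\rangle$. By (F2), both numbers vanish. Hence
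$$2q(\alpha_i)=q(\alpha_i-\rho\alpha_i)>0,$$
because $\alpha_i-\rho\alpha_i$ is nonzero and vanishes at $o$. This proves the first claim. The second follows from (F2), since $\mathcal M(\alpha_i)$ is a point when $q(\alpha_i)=1$. ∎

## 4. Dimensions of fixed loci

**Theorem 7.** Let $d\ge5$, and let $\alpha\le\omega$ be a symmetric stable dimension vector with $q(\alpha)\le0$. Then $q(\alpha)<0$, and for every $\sigma\in S_d\setminus\{1\}$,
$$\dim\mathcal M(\alpha)^\sigma\le\Big(1-\frac1\kappa\Big)\dim\mathcal M(\alpha).$$

*Proof.* Put $N=-q(\alpha)$ and $D=N+1=\dim\mathcal M(\alpha)$. Note that $\kappa\ge d-2\ge3$.

**Step 1: a trace formula.** A fixed point is a direct sum $M_1\oplus\dots\oplus M_k$ of stable representations such that $\sigma M_i\cong M_{\pi(i)}$ for some permutation $\pi$. Let $\beta_i$ be the dimension vector of $M_i$. The tuple $(M_i)$ is fixed by the finite-order automorphism $\phi$ of $\prod_i\mathcal M^s(\beta_i)$ that applies $\sigma$ and moves the $i$-th factor to position $\pi(i)$.

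There are finitely many choices of $(\beta_i)$ and $\pi$. The images of the corresponding fixed loci under direct sum cover $\mathcal M(\alpha)^\sigma$. It therefore suffices to prove
$$z\le(1-1/\kappa)D,$$
where $z$ is the dimension of the $\phi$-fixed subspace of $T=\bigoplus_iT_{M_i}$. The eigenvalues of $\phi$ on $T$ have modulus one, so
$$2z\le\dim T+\operatorname{Re}\operatorname{tr}(\phi\mid T).$$

Use (F3) to regard each $M_i$ as a $\Pi^\theta$-module. If $\pi(i)=i$, then (F3) gives unitary maps $g:(M_i)_v\to(M_i)_{\sigma v}$ commuting with the arrows, and hence also with their adjoints. A stable representation has only scalar endomorphisms, so we can rescale $g$ to get $g^{\operatorname{ord}\sigma}=1$. Define $\gamma_i\in\mathbb C^{Q_0}$ by
$$(\gamma_i)_v=\begin{cases}\operatorname{tr}(g\mid(M_i)_v)&\text{if }\sigma v=v,\\0&\text{otherwise.}\end{cases}$$
Then $|\gamma_i|\le\beta_i$ coordinatewise, and $\gamma_i$ is integral if $\sigma^2=1$. By the exact sequence in (F1), the trace of $\phi$ on $T_{M_i}$ has real part $1-q(\gamma_i)$.

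Number the summands so that $q(\beta_i)\le0$ exactly for $i\le h$. The other summands have zero tangent space. We may assume $h\ge1$, since otherwise $z=0$. Put
$$I=\{i\le h:\ \pi(i)=i,\ q(\gamma_i)<0\},\qquad\tau=-\sum_{i\in I}q(\gamma_i).$$
Factors moved by $\pi$ contribute nothing to the trace. Hence
$$2z\le2h-\sum_{i\le h}q(\beta_i)+\tau.\tag{6}$$

**Step 2: reflections.** Put $b_v=\sum_{u\sim v}\alpha_u-2\alpha_v$. We reduce to the case where all $b_v\ge0$. This is an equivariant version of a reduction of Crawley-Boevey [CB, §7].

By (F3), a stable representation of dimension $\alpha$ gives a $\Pi^\theta$-module $P$. This module is simple: the orthogonal complement of a submodule is a submodule, and a stable representation is indecomposable. Since $q(\alpha)\le0$, the module $P$ is not supported at a single vertex.

Suppose that $\theta_v=0$. The relation at $v$ then gives a complex
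$$P_v\to\bigoplus_{u\sim v}P_u\to P_v.$$
By simplicity, the first map is injective and the second is surjective. Thus $b_v\ge0$.

Consequently, if $b_v<0$, then $\theta_v\ne0$. The vertices in the orbit $O=S_d\cdot v$ are pairwise nonadjacent. We can therefore apply (F4) simultaneously at all of them, both to $P$ and to every $M_i$. The new $\theta$ and $\alpha$ are symmetric, the new $P$ is simple, and $\alpha=\sum\beta_i$ still holds.

The construction is canonical and $O$ is $\sigma$-invariant. So each $g$ induces maps on the new module, commuting with all structure maps and satisfying $g^{\operatorname{ord}\sigma}=1$. Taking traces on the kernels in (F4) shows that $\gamma_i$ changes by the reflections at the $\sigma$-fixed vertices of $O$. Thus $q(\alpha)$, $q(\beta_i)$ and $q(\gamma_i)$ are all unchanged, and so are $N$, $D$ and (6).

The operation decreases $\alpha$ on $O$ and leaves its other coordinates unchanged. After finitely many repetitions, all $b_v\ge0$. From now on we use only (6) and the following facts.

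- The vector $\alpha=\sum\beta_i$ is symmetric, the $\beta_i$ are nonzero and nonnegative, all $b_v\ge0$, and $\alpha_{j,1}\le\ell$ for $j\ge1$.
- Each $\gamma_i$ satisfies $|\gamma_i|\le\beta_i$, vanishes on the legs moved by $\sigma$, and is integral if $\sigma^2=1$.

Define $L(x)=\frac12\sum_vb_vx_v$. Then $L(\alpha)=N$.

**Step 3: we have $N\ge1$, and if $h\ge2$, then $L(\beta_i)\ge2$ for all $i\le h$.**

Let $\beta\ne0$ be a dimension vector with $q(\beta)\le0$. Its support is not a disjoint union of paths. Hence $\beta_o\neq0$, and $\beta_{j,1}\ne0$ for at least three $j\in\{0,\dots,d\}$. In fact $\beta_o\ge2$, since $\beta_o=1$ would give $q(\beta)\ge1$ by (5). Writing $b_1=b_{(1,1)}$, we get
$$L(\beta)\ge\frac12\Big(b_o\beta_o+b_1\sum_{j=1}^d\beta_{j,1}\Big)\ge b_o+b_1.\tag{7}$$

These remarks apply to $\alpha$ itself, so $r:=\alpha_{1,1}\ge1$. We have $b_o=dr+\alpha_{0,1}-2\alpha_o$ and $b_1=\alpha_o+\alpha_{1,2}-2r$. Therefore
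$$b_o+2b_1=(d-4)r+\alpha_{0,1}+2\alpha_{1,2}\ge1.\tag{8}$$
By (7), $N=L(\alpha)\ge1$. This argument uses only $P$, so it proves $q(\alpha)<0$ whether or not $\sigma$ has a fixed point.

Now let $h\ge2$, so that $\alpha_o\ge4$. By (7), we need only consider the case $b_o+b_1=1$.

- If $(b_o,b_1)=(1,0)$, then (8) gives $r=1$ and $\alpha_{1,2}=0$. Hence $\alpha_o=2$, a contradiction.
- If $(b_o,b_1)=(0,1)$, then (8) gives $\alpha_{1,2}=0$, so $\alpha_o=2r+1$. Since $\alpha_o\ge4$, equation (8) forces $r=2$ and $\alpha_{0,1}=0$. For $i\le h$, the component of the support of $\beta_i$ containing $o$ is then a star with legs of length one, and the other components are paths. The star has at least four legs, since $q$ is positive definite in type $D_4$. The first inequality in (7) gives $L(\beta_i)\ge2$.

**Step 4: two inequalities.** This step uses $d\ge5$ only through the conclusions of Step 3.

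The form $q$ is positive definite on a hyperplane, and $q(\alpha)<0$. Hence $q$ is nonnegative on the $q$-orthogonal complement of $\alpha$, which is $\ker L$. Applying this to $x-\frac{L(x)}N\alpha$ gives
$$-q(x)\le|L(x)|^2/N\qquad\text{for all }x\in\mathbb C^{Q_0}.$$
The coefficients of $L$ are nonnegative. So for any vectors $x_i$ with $\sum_i|x_i|\le\alpha$ coordinatewise, we have $\sum_i|L(x_i)|\le N$, and therefore
$$-\sum_iq(x_i)\le\max_i|L(x_i)|\le N.\tag{9}$$

By Step 3, $\max_{i\le h}L(\beta_i)\le N-2(h-1)$. Applying (9) to $\beta_1,\dots,\beta_h$ and substituting in (6) gives
$$2z\le D+1+\tau.\tag{10}$$

Let $F\subseteq\{1,\dots,d\}$ be the set of fixed points of $\sigma$, and let $f=|F|\le d-2$. Suppose that $I\ne\emptyset$. For $i\in I$ put $B_i=|(\gamma_i)_o|^2-p_0(\gamma_i)$. By (5),
$$0<-q(\gamma_i)=\sum_{j\in F}p_j(\gamma_i)-B_i,\qquad p_j(\gamma_i)\le\tfrac12|(\gamma_i)_o|^2\le B_i.$$
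In particular $f\ge2$. Put
$$A_i=\frac1f\sum_{j\in F}p_j(\gamma_i),\qquad A=\sum_{i\in I}A_i,\qquad B=\sum_{i\in I}B_i.$$
Then $A\le B$, so $\tau=fA-B\le(f-1)A$.

For $j\in F$, let $\gamma_i^{(j)}$ be obtained from $\gamma_i$ by copying leg $j$ onto all of the legs $1,\dots,d$. Then
$$-q(\gamma_i^{(j)})=d\,p_j(\gamma_i)-B_i.$$
Since $\alpha$ is symmetric, $\sum_{i\in I}|\gamma_i^{(j)}|\le\alpha$. Apply (9) and average over $j\in F$ to get $dA-B\le N$. Together with $\tau\le(f-1)A$, this yields
$$\tau+(d-f)A\le N\qquad\text{and}\qquad\tau\le\frac{f-1}{d-1}\,N.\tag{11}$$

**Step 5: conclusion.** There are three cases.

*Case 1: $I=\emptyset$.* Here $\tau=0$. Since $D\ge2$, inequality (10) gives
$$z\le\Big\lfloor\frac{D+1}2\Big\rfloor\le\frac23D\le\Big(1-\frac1\kappa\Big)D.$$

*Case 2: $I\ne\emptyset$ and $f\le d-3$.* Put $y=D-z$. By (10) and (11),
$$2y\ge N-\tau\ge\frac{3N}{d-1}>0.$$
Since $d\ge5$, it follows that $N\le\frac23(d-1)y<(d-2)y$. Both $N$ and $(d-2)y$ are integers, so $D\le(d-2)y\le\kappa y$. This is the required bound.

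*Case 3: $I\ne\emptyset$ and $\sigma$ is a transposition.* The $\gamma_i$ are now integral. We claim that for $i\in I$ and $j\in F$,
$$B_i-1\ge\frac{\ell+3}{\ell+1}\,p_j(\gamma_i).\tag{12}$$
Since $q(\gamma_i)<0$, the integer $t=(\gamma_i)_o$ is nonzero. Replacing $\gamma_i$ by $-\gamma_i$ if necessary, assume $t\ge1$. From $p_0(\gamma_i)\le\binom t2$ we get
$$2(B_i-1)\ge(t-1)(t+2)\ge0.$$
This proves (12) if $p_j(\gamma_i)\le0$.

Otherwise, put $s=(\gamma_i)_{j,1}$. The differences in (5) with $k\ge1$ are integers with sum $s$, so
$$0<2p_j(\gamma_i)\le t^2-(t-s)^2-|s|.$$
Hence $1\le s\le\alpha_{j,1}\le\ell$ and $2p_j(\gamma_i)\le s(2t-s-1)$. With $u=t-s-1\in\mathbb Z$, we have the identity
$$(s+1)(t-1)(t+2)-(s+3)\,s(2t-s-1)=(s+1)u^2+(3-s)u.$$
The right side is nonnegative, because $|3-s|\le s+1$. Since $\frac{s+3}{s+1}\ge\frac{\ell+3}{\ell+1}$, this proves (12).

Average (12) over $j\in F$ and sum over the nonempty set $I$. This gives $B-1\ge\frac{\ell+3}{\ell+1}A$, and hence
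$$\tau+1=(d-2)A-B+1\le(\kappa-2)A.$$
By (11), we also have $\tau+1+2A\le D$. Eliminating $A$ gives $\tau+1\le(1-2/\kappa)D$. Now (10) gives $z\le(1-1/\kappa)D$. ∎

## 5. Proof of Theorem 1

**(a)** Let $\sigma\ne1$, and let $\theta$ be a symmetric weight with $R_\theta\ne0$. By Lemma 6, Theorem 7 applies to every $\alpha_i$ in (F2) with $q(\alpha_i)\le0$. Each such vector therefore has $q(\alpha_i)<0$, and so $m_i=1$. Thus $X_\theta(R)$ is equivariantly the product of the corresponding spaces $\mathcal M(\alpha_i)$. Theorem 7 gives
$$\dim X_\theta(R)^\sigma\le(1-1/\kappa)\dim X_\theta(R).$$
The ring $R$ depends only on $d$ and $\ell$. By Theorem 3 and (4),
$$|\operatorname{tr}(\sigma\mid H^\lambda_\nu)|\le C(d,\ell)\,(c^\lambda_\nu)^{1-1/\kappa}.$$
Now apply (1).

**(b)** Let $\nu=s(\ell,\ell-1,\dots,1)$ and $W=S^\nu\mathbb C^{\ell+1}$. By the Weyl character formula, $W$ has character
$$\prod_{1\le i<j\le\ell+1}(x_i^s+x_i^{s-1}x_j+\dots+x_j^s).$$
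So $m:=\dim W=(s+1)^{\ell(\ell+1)/2}$.

In expanding this product, a weight and the terms chosen from the factors with $j>i+1$ determine the terms chosen from the remaining $\ell$ factors. Hence every weight of $W$ has multiplicity at most $m(s+1)^{-\ell}$.

For $\lambda$ with at most $\ell+1$ rows, $c^\lambda_\nu$ is at most the multiplicity of the weight $\lambda-\nu$ in $W^{\otimes(d-1)}$. Therefore
$$c^\lambda_\nu\le m^{d-1}(s+1)^{-\ell}=m^\kappa.\tag{13}$$

On the other hand, let $\operatorname{cyc}(\sigma)$ be the number of cycles of $\sigma$. Then
$$\sum_\lambda E^\lambda_{\mu,\nu}\dim S^\lambda\mathbb C^{\ell+1}=\frac1{d!}\sum_{\sigma\ne1}\chi^\mu(\sigma)\,m^{\operatorname{cyc}(\sigma)}=\frac{\binom d2\chi^\mu((12))}{d!}\,m^{d-1}+O(m^{d-2}).$$
The sum on the left has $O(s^\ell)$ terms. By the Weyl dimension formula, each $\dim S^\lambda\mathbb C^{\ell+1}$ is $O(m)$. So there is $C'>0$ such that, for every large $s$, some $\lambda$ in the sum satisfies
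$$|E^\lambda_{\mu,\nu}|\ge C'm^{d-2}(s+1)^{-\ell}=C'm^{\kappa-1}\ge C'(c^\lambda_\nu)^{1-1/\kappa}.$$
The last step uses (13). Finally, $c^\lambda_\nu\ge|E^\lambda_{\mu,\nu}|\ge C'm^{\kappa-1}\to\infty$. ∎

## 6. Proof of Proposition 2

**(a)** Consider the following data. The first example also appears in [Ku].

| $d$ | $\nu$ | $\lambda$ | $\sigma$ |
|---|---|---|---|
| 4 | $(1)$ | $(2,2)$ | $(12)(34)$ |
| 3 | $(2,1)$ | $(3,3,3)$ | $(123)$ |
| 2 | $(3,2,1)$ | $(4,4,2,2)$ | $(12)$ |

In each case $c^{s\lambda}_{s\nu}=s+1$. For $d=4$ this is the Clebsch–Gordan rule. In the other two cases, $c^{s\lambda}_{s\nu}$ is the multiplicity of $S^{(3s,2s,s)}$ in $S^{(2s,s)}\otimes S^{(2s,s)}$, which is $s+1$ by the Littlewood–Richardson rule. For $d=3$, this identification follows by taking a complement in the rectangle $s\lambda$. For $d=2$, it holds because $s\lambda/s\nu$ consists of two disconnected rotated copies of $(2s,s)$.

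In each case $\sigma$ acts by a scalar on the two-dimensional space $H^\lambda_\nu$.

- For $d=4$, this space is the Specht module of shape $(2,2)$, on which $\sigma$ acts trivially.
- For $d=3$, it is spanned by the forms $\operatorname{tr}(XYZ)$ and $\operatorname{tr}(XZY)$ on $\mathfrak{sl}_3$. Both are cyclically invariant.
- For $d=2$, the partition $\lambda$ has empty $2$-core and $2$-quotient $((2,1),(2,1))$. Littlewood's formula [L] says that the coefficient of $s_\lambda$ in $s_\nu(x_1^2,x_2^2,\dots)$ is, up to sign, the coefficient of $s_\nu$ in the product of the Schur functions of the $2$-quotient. Thus $\operatorname{tr}\sigma=\pm\langle s_{321},s_{21}^2\rangle=\pm2$.

Two linearly independent elements of $R_\theta=H^\lambda_\nu$ are algebraically independent, because $R$ is a domain and binary forms factor into linear forms. By counting dimensions, $H^{s\lambda}_{s\nu}=\operatorname{Sym}^sH^\lambda_\nu$. Hence $\sigma$ acts by a scalar for all $s$, and
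$$c^{s\lambda}_{s\nu}=|\operatorname{tr}(\sigma\mid H^{s\lambda}_{s\nu})|=\Big|\sum_\mu\chi^\mu(\sigma)\,E^{s\lambda}_{\mu,s\nu}\Big|.$$
So at least one $E^{s\lambda}_{\mu,s\nu}$ is not $o(c^{s\lambda}_{s\nu})$.

**(b)** We have $X=X_\theta(R)$, with $\theta$ as in (4). If $q(\alpha_i)=0$ in Lemma 6, then $\mathcal M(\alpha_i)$ is a normal unirational projective curve. It is therefore $\mathbb P^1$, and its symmetric powers are projective spaces. The hypothesis thus gives a factor $\mathcal M(\alpha)$ of $X$ with $N=-q(\alpha)\ge1$.

Suppose that some $\sigma\ne1$ acts trivially on this factor. Apply Steps 1, 2 and 4 of the proof of Theorem 7 at a stable point. Here $h=1$ and $z=D$, and the conclusions of Step 3 hold by assumption. Inequality (10) gives $\tau\ge N\ge1$. So $I\ne\emptyset$, and (11) gives $\tau<N$, a contradiction.

Hence $\dim X^\sigma\le\dim X-1$ for all $\sigma\neq1$. Apply Theorem 3 to $\bigoplus_{s\ge0}R_{s\theta}$ with $\eta=1-1/\dim X>0$, and use (1). ∎
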